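\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{The Shape, Scale Dependence and Experimental Tests\\ of the Polarized Gluon Asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that the gluon asymmetry $A_G=\Delta G/G$ has a $Q^2$-invariant shape, fixed by the condition $\partial A_G/\partial\ln Q^2=0$. We solve this condition at leading order. For power-law distributions the solution is unique precisely when the gluon falls at least one power of $1-x$ faster than the quarks. We then determine the actual scale dependence, for input gluons no harder than the quarks. Through NNLO, exact invariance forces the polarized singlet distributions to vanish. As $Q^2\to\infty$, $A_G$ tends at every fixed $x$ to the quark polarization at $x=1$, and its fall-off toward small $x$ is an explicit function of one scaling variable with no free parameter. At leading order we also find the first correction to this limit, and show that the invariance condition reproduces it when solved anew at each scale.
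\end{abstract}

\section{Introduction}

The gluon helicity density $\Delta G$ remains much less well known than the unpolarized density $G$ \cite{nocera}, so it is useful to know what QCD evolution alone implies for their ratio. We write
\begin{equation}
A_G(x,t)=\frac{\Delta G(x,t)}{G(x,t)},\qquad
t=\int_{Q_0^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,\frac{\alpha_s(\mu^2)}{2\pi},\qquad
\xi=\ln\frac1x .
\end{equation}
At leading order (LO), $t=(2/\beta_0)\ln[\alpha_s(Q_0^2)/\alpha_s(Q^2)]$. The quark singlet densities are $q$ and $\Delta q$, a subscript $0$ on a density denotes the input at $t=0$, and the number of flavors $n_f$ is fixed.

Ramsey, in work with Close and Sivers \cite{ramsey}, argued that without valence gluons $A_G$ is approximately independent of $t$. He proposed that $\partial A_G/\partial t=0$ determines the shape of $A_G$, and that this shape is the large-$t$ limit at small $x$. Binder, Ramsey and Sivers \cite{brs}, who trace the idea to Einhorn, extended the form to
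\begin{equation}
\Delta G(x,t)=A_0(x)\,G(x,t)+E(x) \label{ansatz}
\end{equation}
and fitted $A_0$ numerically. These works do not prove that the shape exists, that it is unique, or that evolution preserves it. We settle these questions as follows, with the hypotheses given in Section 2.

\begin{itemize}
\item Suppose $q\sim(1-x)^b$ and $G\sim(1-x)^{b_G}$. The LO invariance condition has a unique solution $A_*$ if $b_G\ge b+1$, and a continuum of solutions otherwise. We give a convergent iteration for $A_*$ and a bound on $A_G-A_*$.

\item Through next-to-next-to-leading order (NNLO), the asymptotic shape is
\begin{equation}
A_G(x,t)= a\,\exp\left[-\frac{81\,n_f}{320}\,\frac{\xi^4}{t^3\ln t}\right]+o(1),
\qquad a\equiv\lim_{x\to1}\frac{\Delta q_0(x)}{q_0(x)} . \label{profile}
\end{equation}
The number $a$ is the only property of the input that survives.

\item Through NNLO, eq.~(\ref{ansatz}) cannot hold on any interval of $t$ unless $\Delta q=\Delta G=0$.

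\item At LO, a single formula gives $a-A_G$ both for $x\to1$ and for $t\to\infty$. The shape $A_*$, recomputed at each scale, obeys the same formula.
\end{itemize}

Several ingredients are known. The gain--loss form of the DGLAP equations has been used to prove positivity \cite{kinetic}. The growth of the large-$x$ exponents with $t$ is standard \cite{largex}, as is the suppression of helicity flip at large $x$ \cite{bbs}. The double-logarithmic asymptotics of $\Delta G$ \cite{smallx} describe the region $\xi\gg t$, whereas eq.~(\ref{profile}) concerns $\xi\ll t$. Our tools, the maximum principle and the saddle-point method, are classical.

\section{The Shape of $A_G(x,t)$}

Close and Sivers \cite{cs} observed that a radiated gluon tends to carry the helicity of its parent quark. This is visible in the LO kernels \cite{ap}, which for $z<1$ are
\begin{align}
\Delta P_{Gq}&=\tfrac43(2-z), & P_{Gq}-\Delta P_{Gq}&=\tfrac83\,(1-z)^2/z,\nonumber\\
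\Delta P_{GG}&=6\Big[\frac1{1-z}+1-2z\Big], & P_{GG}-\Delta P_{GG}&=6\,(1-z)^3/z .
\end{align}
All four functions are positive. Below, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{The invariance condition at a fixed scale}

The virtual terms of $P_{GG}$ and $\Delta P_{GG}$ are equal, and they cancel in $G\,\partial_tA_G=\partial_t\Delta G-A_G\,\partial_tG$. What remains is the exact LO equation
\begin{equation}
\partial_tA_G=\rho\,(B-A_G)+LA_G , \label{master}
\end{equation}
where
\begin{gather}
\rho=\frac{P_{Gq}\otimes q+(P_{GG}-\Delta P_{GG})\otimes G}{G},\qquad
B=\frac{\Delta P_{Gq}\otimes\Delta q}{\rho\,G},\\
LA(x)=\int_x^1\frac{dz}{z}\,\Delta P_{GG}(z)\,\frac{G(x/z)}{G(x)}\,\big[A(x/z)-A(x)\big].
\end{gather}
Here $B$ is a Bremsstrahlung asymmetry, and $\rho$ is the rate at which $A_G$ relaxes toward it. The condition of ref.~\cite{ramsey} is therefore the \emph{linear} equation
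\begin{equation}
(\rho-L)A=\rho B . \label{stat}
\end{equation}
The iteration of ref.~\cite{ramsey} divides by $\partial_tG$, which has a zero in $x$ \cite{brs}. The one given below has a positive denominator.

Fix $x_0>0$ and work on $[x_0,1)$. Put $u=-\ln\xi\in[u_0,\infty)$, and in this subsection let a prime denote $d/du$. We call the densities \emph{regular} if
\begin{itemize}
\item $q,G>0$, and $G(y)\le CG(x)$ for $y\ge x$;
\item $\Delta q/q$, $q'/q$, $\Delta q'/q$, $G'/G$ and $G''/G$ are bounded.
\end{itemize}
The usual positive power-law parametrizations are regular. All asymmetries are taken to be bounded and locally Lipschitz.

\medskip\noindent\textbf{Result 1.} {\itshape Let the densities be regular.

(a) If $\rho\ge\rho_0>0$, eq.~(\ref{stat}) has exactly one solution $A_*$. It satisfies
\begin{gather}
\inf_{y\ge x}B(y)\le A_*(x)\le\sup_{y\ge x}B(y), \label{band}\\
|A_G(x)-A_*(x)|\le\sup_{y\ge x}\frac{|\partial_tA_G(y)|}{\rho(y)} . \label{track}
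\end{gather}

(b) If $\rho\le C\xi^\nu$ for some $\nu>0$, then for every real $A_1$ there is a solution that tends to $A_1$ as $x\to1$. It obeys $|A|\le1$ whenever $|A_1|\le1$ and $|\Delta q|\le q$.}

\medskip
For power laws, $\rho$ lies between constant multiples of $\xi^{\,b+1-b_G}+\xi^4$. Case (a) is then $b_G\ge b+1$ and case (b) is $b_G<b+1$. This makes precise the assumption that there is no valence gluon.

\medskip\noindent\emph{Proof.} In the variable $u$,
\[
LA(u)=\int_0^\infty\! dv\,k(u,v)\,[A(u+v)-A(u)],\qquad
k=\frac{\phi\big(\xi(1-e^{-v})\big)}{e^v-1}\,\frac{G(u+v)}{G(u)},
\]
where $\phi(\eta)=\eta\,\Delta P_{GG}(e^{-\eta})$ is smooth and positive for $\eta\ge0$. Regularity gives, with $h=\rho B$,
\begin{equation}
0\le k\le\frac{C}{e^v-1},\qquad
|\partial_uk|\le\frac{C\min(v,1)}{e^v-1},\qquad
|\rho'|+|h|+|h'|\le C\rho . \label{reg}
\end{equation}
For the last bound, write each convolution as $\xi\int_0^1d\sigma\,P(e^{-\xi(1-\sigma)})f(\xi\sigma)$, with $f$ regarded as a function of $\xi$, and apply $\partial_u=-\xi\partial_\xi$. The proof of (a) uses only (\ref{reg}) and $\rho\ge\rho_0$.

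We first show that $(\rho-L)A\le0$ on a half-line $[u_1,\infty)$ implies $A\le0$ there. The function $V=u-u_0+C/\rho_0$ obeys $(\rho-L)V\ge0$ for large $C$. If $A$ were positive somewhere, then for small $\tau>0$ the function $A-\tau V$ would attain a positive maximum. At that point $(\rho-L)(A-\tau V)>0$, a contradiction.

Subtracting constants, we see that any solution of $(\rho-L)A=f$ lies, at each point, between the infimum and supremum of $f/\rho$ to its right. This gives uniqueness and (\ref{band}). It also gives (\ref{track}), because $(\rho-L)(A_*-A_G)=\partial_tA_G$.

To construct the solution, take $0<\epsilon\le\frac12$, start from $A^{(0)}=0$ and iterate
\begin{equation}
A^{(j+1)}(u)=\frac{h(u)+\int_\epsilon^\infty dv\,k(u,v)\,A^{(j)}(u+v)}{\rho(u)+\int_\epsilon^\infty dv\,k(u,v)} . \label{iter}
\end{equation}
This map contracts the supremum norm by the factor $1-c/\ln(1/\epsilon)$ and preserves the ball of radius $\sup|h/\rho|$. Its fixed point $A_\epsilon$ lies in that ball and solves $(\rho-L_\epsilon)A_\epsilon=h$, where $L_\epsilon$ omits $v<\epsilon$.

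Subtract this equation at $u$ from the same equation at $u+d$, with $0<d\le1$. By (\ref{reg}), the difference $A_\epsilon(u+d)-A_\epsilon(u)$ solves the same equation with a source bounded by $Cd\rho$. Hence $A_\epsilon$ is Lipschitz uniformly in $\epsilon$. For $\bar\epsilon<\epsilon$ it follows that $|(L_{\bar\epsilon}-L_\epsilon)A_\epsilon|\le C\epsilon$, and so $|A_\epsilon-A_{\bar\epsilon}|\le C\epsilon$. The limit $A_*$ is Lipschitz and solves (\ref{stat}) by dominated convergence. With $\epsilon=e^{-\sqrt j}$, the error after $j$ steps of (\ref{iter}) is at most $Ce^{-c\sqrt j}$.

For (b), put $A=A_1+e^{-\nu u}\psi$. Then $\psi$ obeys an equation of the same type, with
\[
k\to ke^{-\nu v},\qquad
\rho\to\rho+\int_0^\infty\! dv\,k\,(1-e^{-\nu v}),\qquad
h\to e^{\nu u}\rho\,(B-A_1).
\]
The new rate is bounded below, since $k\ge c/v$ for $v\le1$, and (\ref{reg}) still holds. Part (a) therefore supplies a bounded $\psi$. Finally, $|\Delta q|\le q$ implies $|B|\le1$. If $|A_1|\le1$ and $\pm A$ exceeded $1$, it would attain a maximum above $1$, where (\ref{stat}) could not hold. \hfill$\square$

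\subsection{The limit of large $Q^2$}

We now let all four densities evolve. Each input is assumed to be a finite sum of terms $\xi^\beta F(\xi)$, where $F$ is smooth on $[0,\infty)$ and each of its derivatives grows at most exponentially. This includes all finite sums of terms $x^{\beta_1}(1-x)^{\beta_2}$. As $x\to1$ we assume
\begin{equation}
q_0\sim\text{(positive constant)}\times\xi^b,\quad b\ge2,\qquad
\Delta q_0,\ G_0,\ \Delta G_0=O(\xi^b). \label{input}
\end{equation}
Moments are $f(N)=\int_0^1dx\,x^{N-1}f(x)$. For these inputs a leading power $\xi^\beta$ gives $\Gamma(\beta+1)N^{-\beta-1}[1+o(1)]$ as $|N|\to\infty$, uniformly in a half-plane ${\rm Re}\,N\ge N_0$. All large-$N$ estimates refer to this half-plane. In particular $q_0(N)\simeq SN^{-b-1}$ with $S>0$.

The moments obey $\partial_t(q,G)^T=\hat\gamma\,(q,G)^T$, where $\hat\gamma$ is a polynomial in $\alpha=\alpha_s/2\pi$, and likewise in the polarized case. Beyond LO we need only the following published facts, valid in the $\overline{\rm MS}$ scheme through NNLO \cite{mvv}. With $\ell=\ln^p|N|/|N|$ for some $p\ge1$, and order by order in $\alpha$,
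\begin{equation}
\hat\gamma_{ii}=-c_i(\alpha)\ln N+d_i(\alpha)+O(\ell),\qquad
\hat\gamma_{qG},\ \hat\gamma_{Gq}=O(\ell). \label{largeN}
\end{equation}
The polarized kernels satisfy (\ref{largeN}) with the same $c_i$ and $d_i$. Also $c_G=\frac94c_q$ and $c_q(0)=\frac83$.

We take $Q_0$ large enough that $c_q>0$ throughout the evolution and that $\alpha$ decreases to zero. Then $\alpha\le Ce^{-\omega t}$ for some $\omega>0$. The proofs apply unchanged at any higher fixed order at which (\ref{largeN}) holds with $c_G>c_q>0$.

\medskip\noindent\textbf{Result 2.} {\itshape Let $X=\xi/(t^3\ln t)^{1/4}$, and fix $x_1<1$ and $X_1<\infty$. Then eq.~(\ref{profile}) holds as $t\to\infty$, uniformly for $x\le x_1$ and $X\le X_1$. In particular, $A_G(x,t)\to a$ at every fixed $x$.}

\medskip\noindent\emph{Proof.} Write $\gamma$ for the LO part of $\hat\gamma$. The LO moments \cite{ap} satisfy $\Delta\gamma_{qq}=\gamma_{qq}$, $\gamma_{GG}-\Delta\gamma_{GG}=O(N^{-4})$, and
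\begin{equation}
\gamma_{qG}\simeq\frac{n_f}{N},\qquad \gamma_{Gq}\simeq\frac{4}{3N},\qquad
\frac{\Delta\gamma_{qG}}{\gamma_{qG}}=\frac{\Delta\gamma_{Gq}}{\gamma_{Gq}}=1-\frac4{N^2+N+2}. \label{lo}
\end{equation}
Define
\[
\delta=\gamma_{qq}-\gamma_{GG},\quad R=\sqrt{\delta^2+4\gamma_{qG}\gamma_{Gq}},\quad
w=\frac{2\gamma_{Gq}}{R+\delta},\quad \mu=\gamma_{qG}w=\frac{R-\delta}2,
\]
with $R\simeq\delta\simeq\frac{10}3\ln N$. The leading eigenvalue of $\gamma$ is $\lambda=\gamma_{qq}+\mu$, with eigenvector $(1,w)$. A tilde denotes the polarized counterpart.

The product $\gamma_{qG}\gamma_{Gq}$ exceeds its polarized counterpart by $\frac{32}3n_fN^{-4}[1+o(1)]$, and the derivative of $\mu$ with respect to this product is $1/R$. The change of $\delta$ affects $\mu$ only at $O(N^{-6})$. Hence
\begin{gather}
\lambda=-\tfrac83\ln N+d_q(0)-\frac4{3N}+O(N^{-2}),\qquad
w\simeq\tilde w\simeq\frac2{5N\ln N}, \label{lam}\\
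\lambda-\tilde\lambda\simeq\frac{16\,n_f}{5N^4\ln N}. \label{gap}
\end{gather}

We next solve the full evolution at large $|N|$. The ratio $r=G(N,t)/q(N,t)$ obeys
\[
\partial_tr=\hat\gamma_{Gq}-\hat\delta\,r-\hat\gamma_{qG}\,r^2,\qquad
\hat\delta=\hat\gamma_{qq}-\hat\gamma_{GG},\qquad {\rm Re}\,\hat\delta\ge c\ln|N| .
\]
By (\ref{input}), $r$ starts in a fixed disk. It stays there, because the flow points inward on the boundary. At $r=w$ the right side vanishes for $\alpha=0$, so
\[
\partial_t(r-w)=-\big[\hat\delta+\hat\gamma_{qG}(r+w)\big](r-w)+O(\alpha\ell).
\]
Therefore $|r-w|\le C(|N|^{-ct}+\ell e^{-\omega t})$. Insert this in $\partial_t\ln q=\hat\gamma_{qq}+\hat\gamma_{qG}r$ and integrate. For all $t$ above a fixed constant,
\begin{align}
G(N,t)&=e^{\lambda t}Z\,q_0(N)\big[w\,(1+O(\ell))+O(\ell e^{-\omega t})\big],\nonumber\\
\Delta G(N,t)&=e^{\tilde\lambda t}Z\,q_0(N)\big[\tilde w\,(a+o(1))+O(\ell e^{-\omega t})\big], \label{mom}
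\end{align}
with errors uniform in $t$. Here $Z=N^{-T(t)}e^{D(t)}$, where
\[
T=\int_0^tdt'\,[c_q(\alpha)-c_q(0)],\qquad D=\int_0^tdt'\,[d_q(\alpha)-d_q(0)]
\]
are bounded. For the second line of (\ref{mom}), apply the same argument to the polarized inputs $(\Delta q_0+Mq_0,\Delta G_0)$ and $(Mq_0,0)$, with $M=1+|a|$, and subtract.

We invert (\ref{mom}) along $N=n(1+i\theta)$, where $n$ is the large real root of $\xi+t\lambda'(n)=0$. By (\ref{lam}), $n\simeq8t/(3\xi)$, so $t^{1/5}\le n\le Ct$ for large $t$. Put
\[
\Phi(\theta)=(N-n)\xi+t\,[\lambda(N)-\lambda(n)] .
\]
The function $\lambda+\frac83\ln N-d_q(0)$ is analytic, real on the real axis, and $O(1/N)$. By Cauchy's estimates, its real part changes along the contour by at most $C\min(\theta^2,1)/n$. For large $t$ this gives $|e^\Phi|\le(1+\theta^2)^{-t}$. Taylor expansion gives $\Phi\to-\frac43Y^2$ at fixed $Y=\theta\sqrt t$.

Divide both integrands by $e^{n\xi+\lambda(n)t}(Zq_0w)|_{N=n}$. The terms $O(\ell e^{-\omega t})$ are uniformly $o(w(n))$, because $n\le Ct$. The unpolarized integrand becomes $e^\Phi$ times a factor that is bounded by $C(1+\theta^2)^C$ and tends to $1$ at fixed $Y$. The polarized integrand has a similar factor, which tends to $a$, and the further factor $e^{-t(\lambda-\tilde\lambda)}$.

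By (\ref{gap}), this last factor is bounded on the whole contour when $X\le X_1$. Along any sequence on which $X$ converges, and at fixed $Y$,
\[
t(\lambda-\tilde\lambda)=\frac{16n_f}5\Big(\frac38\Big)^4\frac{\xi^4}{t^3\ln n}\,[1+o(1)]
=\frac{81n_f}{320}X^4+o(1).
\]
Here we used $\ln n\simeq\frac14\ln t$ when the limit of $X$ is positive. When the limit is zero, both sides tend to zero. For large $t$ both integrands are bounded by $C/(1+Y^2)$, so dominated convergence gives (\ref{profile}). Uniformity follows because every sequence has a subsequence on which $X$ converges. \hfill$\square$

\medskip
The physical reason is that a parton found at fixed $x$ after long evolution has lost very little momentum in each branching. It descends from a quark near $x=1$, and soft branchings conserve helicity. The exponential in (\ref{profile}) counts the rare helicity flips in the transitions $q\to G\to q$.

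The proof also shows that $G$ and $\Delta G$ tend to zero at fixed $x$, since $n\xi=O(t)$ and $\lambda(n)\to-\infty$. The small-$x$ argument of ref.~\cite{ramsey} requires $G$ to keep growing, and so it does not give the large-$t$ limit.

\medskip\noindent\textbf{Result 3.} {\itshape Under the same assumptions, suppose that eq.~(\ref{ansatz}) holds for all $0<x<1$ and all $t$ in an open interval, with arbitrary functions $A_0$ and $E$. Then $\Delta q=\Delta G=0$ identically.}

\medskip\noindent\emph{Proof.} At fixed $x$, both $G$ and $\Delta G$ are analytic in $t>0$. Indeed, by (\ref{largeN}), evolution over a bounded real interval is bounded uniformly in $N$. Continuing by a small complex distance $d$ costs at most a factor $|N|^{Cd}$. The inputs are $O(|N|^{-3})$, so the inverse Mellin integrals converge uniformly in a complex neighborhood of each $t>0$.

Eq.~(\ref{ansatz}) therefore holds for all $t>0$. Letting $t\to\infty$ gives $E=0$, and Result 2 then gives $A_0(x)=a$. Thus $\Delta G(N,t)=aG(N,t)$.

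Fix a large real $N$. By (\ref{mom}), $Ge^{-\lambda t}$ stays away from zero at large $t$, while $\Delta Ge^{-\tilde\lambda t}$ is bounded. Since $\lambda>\tilde\lambda$, we must have $a=0$, and so $\Delta G=0$. The gluon evolution equation now reads $\Delta\hat\gamma_{Gq}\,\Delta q=0$, and $\Delta\hat\gamma_{Gq}\neq0$ at large $t$. Both polarized moments therefore vanish at large $t$, and hence at all $t$. This holds for all large $N$, which proves the claim. \hfill$\square$

\subsection{The approach to the limit}

We return to LO. In addition to (\ref{input}), assume $q_0>0$, $G_0\ge0$ and, as $x\to1$,
\begin{equation}
a-\frac{\Delta q_0}{q_0}=[\kappa+o(1)]\,\xi^m,\qquad
G_0=O(\xi^{b+1}),\qquad aG_0-\Delta G_0=O(\xi^{b+1+m'}), \label{input2}
\end{equation}
with $0<m\le2$ and $m'\ge0$. The counting rules \cite{bbs} correspond to $a=1$, $b=3$ and $m=m'=2$. Define
\[
s=b+2+\tfrac83t,\qquad K_q=\kappa\,\frac{\Gamma(b+1+m)}{\Gamma(b+1)},\qquad
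K=\begin{cases}K_q,& m<2,\\ K_q+4a,& m=2.\end{cases}
\]

\medskip\noindent\textbf{Result 4.} {\itshape Fix $x_0>0$ and $t_0>\max\{0,\frac3{10}(m-m')\}$. As $s/\xi\to\infty$, uniformly for $x\ge x_0$ and $t\ge t_0$,
\begin{equation}
a-A_G(x,t)=\frac{\Gamma(s)}{\Gamma(s+m)}\,\xi^m\,[K+o(1)] . \label{rate}
\end{equation}
Moreover, Result 1(a) applies at each $t\ge t_0$, and its solution obeys
\begin{equation}
A_G(x,t)-A_*(x,t)=o\big((\xi/s)^m\big). \label{adiab}
\end{equation}}

\noindent\emph{Proof.} We now put $n=s/\xi$ and use the contour $N=n(1+i\theta)$. Note that $t\le Cn$. The exact LO solution is
\begin{align}
q&=e^{\lambda t}\Big[q_0+(\gamma_{qG}G_0-\mu q_0)\,\frac{1-e^{-Rt}}R\Big],\nonumber\\
G&=e^{\lambda t}\Big[(\gamma_{Gq}q_0+\mu G_0)\,\frac{1-e^{-Rt}}R+e^{-Rt}G_0\Big], \label{exact}
\end{align}
and similarly for $\Delta q$ and $\Delta G$. The quantities $\tilde\lambda,\tilde R,\tilde\mu$ differ from $\lambda,R,\mu$ by $O(N^{-4})$. Dropping their tildes therefore changes $\Delta q$ and $\Delta G$ by $O(N^{-3})$ relative to $q$ and $G$, which is negligible.

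By (\ref{lo}) and (\ref{input2}),
\[
a\gamma_{Gq}q_0-\Delta\gamma_{Gq}\Delta q_0
=\gamma_{Gq}\Big[aq_0-\Delta q_0+\frac{4\Delta q_0}{N^2+N+2}\Big]
=\tfrac43SN^{-b-2-m}[K+o(1)].
\]
The term $\mu(aG_0-\Delta G_0)=O(N^{-b-4}/\ln N)$ is negligible beside $N^{-b-2-m}$. So is $Re^{-Rt}(aG_0-\Delta G_0)$, by the choice of $t_0$, since $|e^{-Rt}|\le|N|^{-\chi t_0}$ for any $\chi<\frac{10}3$ and large $|N|$. In the first line of (\ref{exact}), the correction to $q_0$ is $O(N^{-b-3}/\ln N)$. With $H=aG-\Delta G$ and $U=Se^{\lambda t}N^{-b-1}$, we obtain
\begin{align}
q&=U\,[1+o(1)], & aq-\Delta q&=UN^{-m}[K_q+o(1)],\nonumber\\
G&=\frac{2U}{5N\ln N}\,[1+o(1)], & H&=\frac{2U}{5N\ln N}\,N^{-m}[K+o(1)]. \label{four}
\end{align}

We need the following inversion rule. For $|j|\le2$, $l=0,1$ and a constant $g$,
\begin{equation}
\frac{e^{\lambda t}\,[g+o(1)]}{N^{b+2+j}\ln^lN}\ \longmapsto\
\frac{W\,\xi^{s+j-1}}{\Gamma(s+j)\ln^ln}\,[g+o(1)],\qquad W=e^{td_q(0)-4t/(3n)} . \label{inv}
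\end{equation}
To prove it, use (\ref{lam}) and $t/n\le\frac38\xi$ to write the left side as $WN^{-s-j}(\ln n)^{-l}(g+\Omega)$, where
\[
|\Omega|\le o(1)+C\xi\min(1,|\theta|)+C\,\frac{|\ln(1+i\theta)|}{\ln n}.
\]
The inverse transform of $N^{-s-j}$ is $\xi^{s+j-1}/\Gamma(s+j)$. Since $s+j\ge2$, Stirling's formula shows that $\int|e^{N\xi}N^{-s-j}dN|$ is at most a constant times this value. The average of $|\Omega|$ with the weight $(1+\theta^2)^{-(s+j)/2}$ is $o(1)+O(\xi/\sqrt s)+O(1/\ln n)$. It tends to zero because $\xi/\sqrt s=\sqrt{\xi/n}$. This proves (\ref{inv}). Applying it to $H$ and $G$ gives (\ref{rate}).

LO evolution keeps $q$ and $G$ positive \cite{kinetic}, strictly so for $t>0$ because $q_0>0$. A derivative in $\xi$ multiplies the moments by $N$, so (\ref{four}) and (\ref{inv}) with $j=0,-1,-2$ show that the evolved densities are regular. They also give
\[
\rho\ge\frac{P_{Gq}\otimes q}G=\tfrac{10}3\ln n\,[1+o(1)] .
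\]
Thus $\rho$ is positive and grows as $x\to1$, and Result 1(a) applies.

Inserting (\ref{four}) in the evolution equations gives
\[
\partial_tG=-\tfrac{16}{15}\,UN^{-1}[1+o(1)],\qquad
\partial_tH=-\tfrac{16}{15}\,UN^{-1-m}[K+o(1)].
\]
After inversion, the leading terms cancel in $\partial_tA_G=(H\partial_tG-G\partial_tH)/G^2$. Hence $\partial_tA_G/\rho=o(n^{-m})$. Since $n$ increases with $x$, the same bound holds for all $y\ge x$, and (\ref{track}) gives (\ref{adiab}). \hfill$\square$

\medskip
When $K\ne0$, eq.~(\ref{rate}) and analyticity show that there is not even one value of $x$ at which $A_G$ is constant on an interval of $t$. The counting rules and positivity give $K\ge4$, so this applies in the setting of ref.~\cite{ramsey}. Eq.~(\ref{adiab}) shows what is correct in that proposal. The solution of the invariance condition changes with the scale, and the true asymmetry follows it, including the leading scaling violation.

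\section{Experimental Tests of $A_G(x,t)$ and $\Delta G$}

Between $Q=1$ GeV and $Q=M_Z$ the variable $t$ changes by only about $0.3$. The limit (\ref{profile}) is therefore far beyond experiment, and our results allow $A_G$ to vary slowly over a measured range. They are statements about leading-twist evolution at fixed order, and we have made no numerical comparison with data. Results 1 and 4 do have consequences at finite $Q^2$.

First, Result 1 decides whether a given set of distributions fixes the shape at all. Of the two inputs quoted in ref.~\cite{brs}, the MRST set has $b\approx3.40$ and $b_G\approx6.59$, so $A_*$ is unique. The CTEQ5 set has $b\approx3.37$ and $b_G\approx3.48$, so the endpoint value $A(1)=1$ imposed there is an independent assumption.

Second, the band (\ref{band}) needs only $q$, $\Delta q$ and $G$. Suppose that an LO extraction of $A_G$, from photon--gluon fusion or from jet and direct-photon production, lies a distance $d$ outside it. By (\ref{track}), the supremum of $|\partial_tA_G|/\rho$ over equal or larger $x$ is then at least $d$. A measurement at one scale thus predicts a minimum scaling violation. For example, if $\Delta q\ge0$ for $x\ge x_0$, a negative gluon polarization there, of the kind considered in ref.~\cite{jam}, cannot be stationary in case (a). Where it attains its minimum, eq.~(\ref{master}) requires $\partial_tA_G\ge\rho\,(B+|A_G|)$.

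Third, with the counting rules, Result 4 holds as $x\to1$ at every $t>0$. Eqs.~(\ref{four}) and (\ref{inv}) give $1-\Delta q/q=[K_q+o(1)]\,\xi^2/[s(s-1)]$. Eliminating $K_q$ from (\ref{rate}),
\begin{equation}
1-A_G=\frac{s-1}{s+1}\Big(1-\frac{\Delta q}q\Big)+\frac{4(1-x)^2}{s(s+1)}+o\big((1-x)^2\big),
\end{equation}
where $q\sim(1-x)^{s-2}$ at the scale of the measurement. Everything on the right is a property of the quarks at that scale. The relative corrections can fall as slowly as an inverse power of $|\ln(1-x)|$, so the relation is best used as an endpoint constraint on LO parametrizations of $\Delta G$.

\end{document}
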